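\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\WE}{\mathsf{E}_{n,M}}
\newcommand{\WQ}{\mathsf{Q}_{n,M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\1}{\mathbf{1}}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}

\title{On the worst-case risk of the aggregate with exponential weights\\ at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the aggregate with exponential weights (AEW) with temperature $T$, built from $n$ observations and $M$ functions in bounded regression with random design. Lecu\'e and Mendelson showed that its excess risk can be of order $n^{-1/2}$: in expectation if $T$ is below a small constant, and with constant probability if $T\lesssim\sqrt n/\log n$. H{\o}gsgaard, Rebeschini and Wegel recently showed that it is optimal in expectation at constant temperatures $T\ge4$.

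We prove upper and lower bounds for all $n$, $M$ and $T$. First, with $\eps=(1-T/4)_+$, the worst-case expected excess risk is of the order of
\[
\min\Big\{1,\ (1+T)\frac{\log M}{n}+\eps^2\sqrt{\frac{\log M}{n}}\,\min\big\{1,Me^{-1/(2\eps)}\big\}\Big\},
\]
up to a factor $1\pm\eta$ in the exponent, for any fixed $\eta>0$. As a result, optimality is lost at $T=4-(4+o(1))/\log(nM^2)$ when $\log M\ll n^{1/5}$, and at a distance of order $((\log M)/n)^{1/4}$ from $4$ for larger dictionaries. Second, we determine the worst-case quantiles of the excess risk, up to absolute constants, at every temperature and every confidence level above a fixed one. In particular, for two functions the range $T\lesssim\sqrt n/\log n$ of Lecu\'e and Mendelson is exact.
\end{abstract}

\section{Introduction and main results}

This article concerns the exact price of aggregating with exponential weights in the regression model with random design. We begin with the definitions.

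Let $Z=(X,Y)$ be a random pair with $Y$ real, and let $Z_1,\dots,Z_n$ be independent copies of $Z$. The risk and the empirical risk of a function $f$ are
\[
R(f)=\E(Y-f(X))^2,\qquad R_n(f)=\frac1n\sum_{i=1}^n(Y_i-f(X_i))^2 .
\]
A \emph{dictionary} is a finite set $F$ of functions. As in \cite[Theorem A]{LM}, we assume that $|Y-f(X)|\le1$ almost surely for all $f\in F$. The AEW with temperature $T>0$ is
\[
\tilde f^{\rm AEW}=\sum_{f_j\in F}\theta_jf_j,\qquad
\theta_j=\frac{\exp(-nR_n(f_j)/T)}{\sum_k\exp(-nR_n(f_k)/T)},
\]
and its excess risk is the random variable $\cE=R(\tilde f^{\rm AEW})-\min_{f\in F}R(f)$.

\begin{Definition}
For $n\ge1$, $M\ge2$ and $T,x>0$, let
\[
\WE(T)=\sup\E\,\cE,\qquad
\WQ(T,x)=\inf\big\{t:\ \sup\Pro[\cE>t]\le e^{-x}\big\}.
\]
The suprema run over all laws of $Z$ and all dictionaries of cardinality at most $M$ that satisfy the boundedness assumption.
\end{Definition}

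The benchmark is the optimal rate of aggregation $(\log M)/n$ \cite{Tsy}. The progressive mixture rule attains it in expectation \cite{Cat,JRT}, but not in probability \cite{Aud}. The star algorithm \cite{Aud} and $Q$-aggregation \cite{LR} attain it in both senses. For a fixed design, AEW itself is optimal in expectation when $T$ is a large enough constant \cite{LB,DT}, and it is suboptimal in probability \cite{DRZ}.

For a random design, and with no Bernstein condition on the dictionary, two articles contain the results closest to ours. Lecu\'e and Mendelson \cite[Theorem A]{LM} found a dictionary of two functions with the following properties. If $n$ is large and odd and $T$ is below a small constant, then $\E\,\cE\gtrsim n^{-1/2}$. If $T\lesssim\sqrt n/\log n$, then $\cE\gtrsim n^{-1/2}$ with constant probability. They also showed that, for $M\sim\sqrt{n\log n}$ and small $T$, one may have $\cE\gtrsim\sqrt{(\log M)/n}$ with probability tending to one \cite[Theorem B]{LM}.

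More recently, H{\o}gsgaard, Rebeschini and Wegel \cite{HRW} proved that $\E\,\cE\le T(\log M)/(n+1)$ when $T\ge4$ and the labels and functions take values in $[0,1]$. They also gave a lower bound of order $\min\{1,T(\log M)/n\}$. Their work leaves a gap between the small constant of \cite{LM} and $4$. Neither article identifies the size of the risk throughout the range in which AEW is suboptimal. Here we do so:
\begin{itemize}
\item[-] in expectation, uniformly in $n$, $M$ and $T$, including temperatures that approach $4$ at an arbitrary speed (Theorem~\ref{thA});
\item[-] in probability, uniformly in $n$, $M$, $T$ and the confidence level (Theorem~\ref{thB}).
\end{itemize}

Throughout, $\eps=(1-T/4)_+$. For $a>0$, set
\[
\Psi_a=\min\Big\{1,\ (1+T)\frac{\log M}{n}+\eps^2\sqrt{\frac{\log M}{n}}\,\min\big\{1,Me^{-a/(2\eps)}\big\}\Big\},
\]
where the term containing $\eps$ is zero if $T\ge4$.

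\begin{theorema}\label{thA}
For every $0<\eta<1$ there are constants $c(\eta),C(\eta)>0$ such that, for all $n\ge1$, $M\ge2$ and $T>0$,
\[
c(\eta)\,\Psi_{1+\eta}\le\WE(T)\le C(\eta)\,\Psi_{1-\eta}.
\]
Moreover,
\begin{equation}\label{eq:explicit}
\WE(T)\le\frac{2T\log M}{n}+3\eps^2\sqrt{\frac{\log M}{n}}.
\end{equation}
\end{theorema}

If $T\le3$, or $T\ge4$, or $\eps\log M\ge1$, the factor containing the exponential plays no role, and $\WE(T)$ is known up to absolute constants. At a fixed $T<4$ the order is $\min\{1,\sqrt{(\log M)/n}\}$, for every $n$ and $M$. As $T$ increases to $4$, the coefficient of this slow rate first decreases like $(4-T)^2$. Once $4-T$ falls below about $2/\log M$, it becomes exponentially small in $1/(4-T)$. This locates the temperature at which optimality is lost for a finite sample.

\begin{Corollary}\label{cor:window}
Let $M=M_n\ge2$ satisfy $\log M=o(n)$, let $T=T_n\le4$, and fix $0<\eta<1$.
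\begin{enumerate}
\item If $4-T\le(4-\eta)/\log(nM^2)$, or if $4-T=O\big(((\log M)/n)^{1/4}\big)$, then $\WE(T)=O((\log M)/n)$.
\item If $4-T\ge(4+\eta)/\log(nM^2)$ and $(4-T)(n/\log M)^{1/4}\to\infty$, then $n\WE(T)/\log M\to\infty$.
\end{enumerate}
\end{Corollary}

We turn to deviations. Set
\[
\rho=\sqrt{\frac{x+\log M}{n}},\qquad\Lambda=\log(e+1/\rho),
\]
and, for $a>0$,
\[
\Gamma_a=\min\Big\{1,\ \rho^2+\frac{T\log M}{n}+\min\Big\{\rho,\frac{x}{T\Lambda}\Big\}\1_{\{T\Lambda\le a\sqrt{nx}\}}\Big\}.
\]

\begin{theorema}\label{thB}
There are absolute constants $a_0,a_1,c,C>0$ and $x_0\ge1$ such that, for all $n\ge1$, $M\ge2$, $T>0$ and $x\ge x_0$,
\[
c\,\Gamma_{a_0}\le\WQ(T,x)\le C\,\Gamma_{a_1}.
\]
\end{theorema}

The routine upper bound is $\rho+T(\log M)/n$. Theorem~\ref{thB} shows that it is attained at low and at very high temperatures, but not in between. In the intermediate range, hedging improves the deviations, by at most a logarithmic factor.

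\begin{Corollary}\label{cor:dev}
Fix $x\ge x_0$. The following statements hold with constants that depend only on $x$.
\begin{enumerate}
\item Let $M=2$ and $n\ge2$. Then $\WQ(T,x)\sim n^{-1/2}$ if $T\le c\sqrt n/\log n$, and $\WQ(T,x)\sim\min\{1,T/n\}$ if $T\ge C\sqrt n/\log n$.
\item If $\log M\le n$, then
\[
\inf_{T>0}\WQ(T,x)\sim\min\Big\{\sqrt{\frac{\log M}{n\Lambda}},\ \frac{\log M}{\Lambda\sqrt n}\Big\}.
\]
\end{enumerate}
\end{Corollary}

Thus, for two functions, the restriction $T\lesssim\sqrt n/\log n$ in \cite[Theorem A]{LM} is necessary. At that scale the worst-case quantile drops to $1/(\sqrt n\log n)$, and no temperature does better.

Section~\ref{sec:comments} comments on the results and on the origin of the methods. Section~\ref{sec:prelim} collects preliminary facts, and Sections~\ref{sec:A} and~\ref{sec:B} contain the proofs. The letters $c,C$ stand for positive absolute constants, and $c(\eta),C(\eta)$ for constants that depend only on $\eta$. They may differ between occurrences. The symbols $\lesssim$ and $\sim$ denote inequality and equivalence up to constant factors.

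\section{Comments}\label{sec:comments}

All our lower bounds use $Y=0$ and functions with values in $[0,1]$. Both theorems therefore also hold in the smaller model of \cite{HRW}. A bound $|Y-f(X)|\le b$ reduces to our setting if one divides the temperature and the risk by $b^2$.

Here is an informal reading of Theorem~\ref{thA}, which is not used in the proofs. Suppose that the residuals take the values $1$ and $1-d$. Overfitting then costs about $d\sqrt{(\log M)/n}$, and the convexity of the loss repays a fraction $T/(2-d)^2\approx1-\eps+d$ of that cost. The best choice is $d\sim\eps$, which explains the factor $\eps^2$. Next, consider a function whose risk is $u$ standard deviations above that of the best one. When it wins empirically, it does so by about $1/u$ standard deviations, and this margin is repaid as well. A net loss requires $\eps u>1/u$, and such a function wins with probability about $e^{-1/(2\eps)}$.

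Several ideas come from earlier work. The leave-one-out argument of Section~\ref{sec:loo} is that of \cite{HRW}. We add a correction term, which allows it to be used below $T=4$. The first example in Lemma~\ref{lem:easy} is also taken from \cite{HRW}. Dictionaries of independent functions were used in \cite[Theorem B]{LM}. Comparing the gain from convexity with the cost of overfitting through Stein's identity goes back to \cite{LB}, and absorbing fluctuations in that gain is the mechanism of \cite{DRZ,LR}. Lemma~\ref{lem:anti} is a non-Gaussian counterpart of an estimate of Nazarov for polytopes \cite{Naz,CCK}, and we prove it with an exchangeable pair \cite{Stein}. Additive anti-concentration bounds for maxima of sums are known (see, e.g., \cite{DZ}), but we need a relative bound with an asymptotically exact constant. The upper bound in Theorem~\ref{thB} rests on a thinning inequality, Lemma~\ref{lem:thin}, in which $M$ does not appear.

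Some points remain undetermined. When the exponentially small term in Theorem~\ref{thA} dominates, our bounds differ by a factor $e^{o(1/\eps)}$. The threshold in the indicator of Theorem~\ref{thB} is located only up to a constant factor. Finally, the temperature is deterministic throughout, although it may depend on $n$, $M$ and $x$.

\section{Preliminary results}\label{sec:prelim}

Write $P$ for the law of $Z$, $P_n$ for the empirical measure and $\|\cdot\|$ for the norm of $L_2(P)$. Let $f_1$ minimize the risk in $F$, and set
\[
r_j=f_j(X)-Y,\qquad\ell_j=r_j^2,\qquad\cL_j=\ell_j-\ell_1,\qquad\Delta_j=P\cL_j,
\]
\[
\mu_j=n\Delta_j,\qquad S_j=\sum_{i=1}^n\cL_j(Z_i),\qquad G_j=\mu_j-S_j,\qquad U=\max_j(-S_j)\ge0 .
\]
Note that $|\ell_j-\ell_k|\le\min\{1,2|r_j-r_k|\}$ and that $\cE\le1$. With $\ip\theta v=\sum_j\theta_jv_j$, expanding the square gives
\begin{equation}\label{eq:V}
\cE=\ip\theta\Delta-V,\qquad V=\sum_j\theta_j\|r_j-\ip\theta r\|^2=\frac12\sum_{j,k}\theta_j\theta_k\|r_j-r_k\|^2 .
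\end{equation}
We have $S_j-S_k=T\log(\theta_k/\theta_j)$, and the entropy of $\theta$ is at most $\log M$. Hence
\begin{equation}\label{eq:gibbs}
\ip\theta S\le T\log M+T\log\theta_1\qquad\text{and}\qquad\ip\theta S\le T\log M-U .
\end{equation}

We use three standard inequalities \cite{BLM}. Let $\Sigma$ be a sum of $n$ independent centered variables. If each of them ranges in an interval of length $b$, then $\Pro[\Sigma>v]\le\exp(-2v^2/(nb^2))$ (Hoeffding). If each is bounded by $b$ in absolute value and $\E\Sigma^2\le\sigma^2$, then $\Pro[\Sigma>v]\le\exp(-v^2/(2\sigma^2+2bv/3))$ (Bernstein). Finally, $\E\max_{j\le M}(P-P_n)g_j\le b\sqrt{(\log M)/(2n)}$ for functions $g_j$ with values in $[0,b]$. Applying the last bound to the $\ell_j$ and using \eqref{eq:gibbs}, we get
\begin{equation}\label{eq:slow}
\E\ip\theta\Delta\le\sqrt{\frac{\log M}{2n}}+\frac{T\log M}{n}.
\end{equation}

The next lemma provides the simple terms in both lower bounds.

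\begin{Lemma}\label{lem:easy}
For all $n\ge1$, $M\ge2$, $T>0$ and $x\ge1$,
\[
\WE(T)\ge c\min\Big\{1,\frac{(1+T)\log M}{n}\Big\},\qquad
\WQ(T,x)\ge c\min\Big\{1,\frac{x+(1+T)\log M}{n}\Big\}.
\]
\end{Lemma}

\begin{proof}
Let $Y=0$. Every dictionary below contains the zero function, so $\cE\ge0$.

First set $v=\min\{1,T(\log M)/n\}$. Take the zero function and $M-1$ distinct constants in $[\sqrt v/2,\sqrt v]$. The unnormalized weights of these constants sum to at least $(M-1)/M\ge1/2$. Their total weight is thus at least $1/3$, and $\cE\ge v/36$.

Next take $k$ disjoint sets of probability $p$ each, and let $F$ consist of the indicators of their $2^k$ unions. By symmetry, AEW equals $1/2$ on each of the $k$ sets that contains no sample point. Choose $k=\min\{\lfloor\log_2M\rfloor,n\}$ and $p=1/(8n)$. By Markov's inequality, with probability at least $3/4$ at least $k/2$ of the sets contain no sample point, and then $\cE\ge k/(64n)$. Finally, choose $k=1$ and $p=\min\{1/2,x/(2n)\}$. Then $\cE\ge p/4$ with probability at least $(1-p)^n>e^{-2np}\ge e^{-x}$.
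\end{proof}

The remaining lower bounds come from a single family of examples. Its parameters are $d\in(0,1]$, an integer $1\le m\le M-1$ and an integer $0\le y<n/2$. Put $h=d(2-d)$ and $s=n/2-y$. Let $Y=0$, let $X=(\omega_1,\dots,\omega_m)$ be uniform on $\{0,1\}^m$, and set
\begin{equation}\label{eq:example}
f_0\equiv\sqrt{(1-d)^2+hy/n},\qquad f_j=1-d+d\omega_j\quad(1\le j\le m).
\end{equation}
In this family the risk minimizer has index $0$. Since $\ell_j=(1-d)^2+h\omega_j$, for $j\ge1$ we have
\[
\mu_j=hs,\qquad S_j=h(B_j-y),\qquad G_j=h(n/2-B_j),
\]
where $B_1,\dots,B_m$ are independent copies of a binomial variable $B$ with parameters $(n,1/2)$. Write $\pi(y)=\Pro[B=y]$ and $H(y)=\Pro[B\le y]$.

\begin{Lemma}\label{lem:bin}
There are absolute constants $c_0,C_0>0$ with the following property. Let $0\le y\le n/2$ and $k\ge0$ be integers, and let $s=n/2-y$.
\begin{enumerate}
\item If $s>0$, then $\E(y-B)_+\le nH(y)/(4s)$.
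\item If $s+k+\sqrt n\le c_0n$, then
\[
\frac{\pi(y)}{H(y)}\le C_0\frac{s+\sqrt n}{n},\qquad
\frac{H(y-k)}{H(y)}\ge e^{-C_0k(s+k+\sqrt n)/n},\qquad
H(y)\ge c_0e^{-C_0s^2/n}.
\]
\item For every $\eta>0$ there are $u_0(\eta),c_1(\eta)>0$ such that $H(y)\ge e^{-(1+\eta)u^2/2}$ whenever $u=2s/\sqrt n$ lies in $[u_0(\eta),c_1(\eta)\sqrt n]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $1\le z\le y$ we have $\pi(z-1)/\pi(z)=z/(n-z+1)\le q:=y/(n-y)$. Hence $\E(y-B)_+=\sum_{i\ge1}H(y-i)\le H(y)q/(1-q)=H(y)y/(2s)$, which gives (1).

For (2), let $a=(s+\sqrt n)/n$, which we may take to be at most $1/12$. For $y-\sqrt n\le z\le y$, the same ratio is at least $1-6a$. Since $1/a\le\sqrt n$, it follows that $\pi(y-i)\ge e^{-12}\pi(y)$ for $0\le i\le1/a$. Summing over $i$ proves the first estimate. It implies $H(y-1)/H(y)\ge1-Ca\ge e^{-2Ca}$, and iteration gives the second. The third follows from the second, started at $\lfloor n/2\rfloor$, where $H\ge1/2$.

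Part (3) is Kolmogorov's lower exponential bound \cite[Lemma 8.1]{LT}, applied to a sum of symmetric signs.
\end{proof}

\section{Proof of Theorem \ref{thA}}\label{sec:A}

\subsection{A corrected leave-one-out bound}\label{sec:loo}

\begin{Lemma}\label{lem:tilt}
Let $T\ge2$, let $\psi$ be $(T/2)$-Lipschitz on $[-1,1]$, and let $v_j\in[-1,1]$. If $p$ and $p'$ are probability vectors with $p'_j\propto p_je^{-v_j^2/T}$, then
\[
\sum_j(p_j-p_j')\psi(v_j)\le\sum_jp_j(v_j-\ip pv)^2 .
\]
\end{Lemma}

\begin{proof}
Let $w(v)=e^{-v^2/T}$. Because $T\ge2$, the function $ve^{-v^2/T}$ increases on $[0,1]$. Thus $|w'|\le(2/T)e^{-1/T}$ on $[-1,1]$, while $w\ge e^{-1/T}$ there. The left-hand side equals
\[
\frac{\sum_{j,k}p_jp_k(\psi(v_j)-\psi(v_k))(w(v_k)-w(v_j))}{2\sum_jp_jw(v_j)}\le\frac12\sum_{j,k}p_jp_k(v_j-v_k)^2 ,
\]
and the last expression is the required variance.
\end{proof}

Let $Z_{n+1}$ be a further independent copy of $Z$, and let $\theta'$ be the weights computed from all $n+1$ points. Suppose that $T\ge2$ and that $g$ is a function for which $v^2-g(v)$ is $(T/2)$-Lipschitz on $[-1,1]$. Put $g_j=g(r_j)$. By Lemma~\ref{lem:tilt},
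\[
\ip\theta{r(Z_{n+1})}^2\le\ip{\theta'}{\ell(Z_{n+1})}+\sum_j(\theta_j-\theta_j')g_j(Z_{n+1}).
\]
The vector $\theta$ is independent of $Z_{n+1}$, and $\theta'$ is symmetric in the $n+1$ points. Taking expectations, we obtain
\begin{equation}\label{eq:loo}
\E\,\cE\le\E\ip{\theta'}{P_{n+1}\cL}+\E\ip\theta{Pg}-\E\ip{\theta'}{P_{n+1}g},
\end{equation}
where $Pg=(Pg_j)_j$, and similarly for $P_{n+1}$. By \eqref{eq:gibbs}, the first term is at most $T(\log M)/(n+1)$.

\begin{proof}[Proof of \eqref{eq:explicit}]
If $T\ge4$, take $g=0$ in \eqref{eq:loo}. If $T<2$, then $\eps>1/2$ and \eqref{eq:slow} suffices. So let $2\le T<4$, and choose
\[
g(v)=(|v|-T/4)_+^2\in[0,\eps^2].
\]
This is admissible, since the derivative of $v^2-g(v)$ has modulus $\min\{2|v|,T/2\}$. By \eqref{eq:loo},
\[
\E\,\cE\le\frac{T\log M}{n}+\eps^2\sqrt{\frac{\log M}{2n}}+\E\ip{\theta-\theta'}{Pg}.
\]
To bound the last term, write $\theta_j'=\theta_j/\sum_k\theta_ke^{(\ell_j-\ell_k)(Z_{n+1})/T}$. We use $1/a\ge2-a$ for $a>0$, and $e^v\le1+v+v^2$ for $|v|\le1$. Integrating over $Z_{n+1}$ only,
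\[
\theta_j-\E_{Z_{n+1}}\theta_j'\le\theta_j\Big(\frac{\Delta_j}{T}+\frac4{T^2}\sum_k\theta_k\|r_j-r_k\|^2\Big).
\]
The right-hand side is nonnegative and $0\le Pg_j\le\eps^2$. Therefore
\[
\E\ip{\theta-\theta'}{Pg}\le\eps^2\big(\tfrac12\E\ip\theta\Delta+2\E V\big).
\]
We may assume that $\E\,\cE\ge0$, that is, $\E V\le\E\ip\theta\Delta$. The last display is then at most $\frac52\eps^2\E\ip\theta\Delta$. Now \eqref{eq:slow} and $\eps\le1/2$ give \eqref{eq:explicit}.
\end{proof}

\subsection{The exponentially small regime}

The next lemma compares the mass of a maximum just below a level with its mass above that level.

\begin{Lemma}\label{lem:anti}
Let $0<\eta\le1/100$, $K\ge1/\eta$, $\kappa=K/\eta$ and $\beta=\eta^2/K$. Consider at most $M$ functions $\zeta_j$ and numbers $u_j$ such that
\[
P\zeta_j=0,\qquad nP\zeta_j^2=1,\qquad|\zeta_j|\le\beta,\qquad u_j\le K .
\]
Then $W=\max_j\big(\sum_{i=1}^n\zeta_j(Z_i)-u_j\big)$ satisfies
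\[
\E\big[e^{\kappa W}\1_{\{W\le0\}}\big]\le\eta(1+10\eta)\Pro[W>0]+Me^{-K^2}.
\]
\end{Lemma}

\begin{proof}
Note that $\kappa\beta=\eta$. Define the continuous function
\[
\varphi(w)=e^{\kappa w}\quad(w\le2\beta),\qquad\varphi(w)=e^{2\eta}e^{-(w-2\beta)}\quad(w>2\beta),
\]
and let $\Phi(w)=\int_{-\infty}^w\varphi$, which is bounded and increasing. Let $j^*$ be the first index that attains the maximum in $W$.

Replace $Z_i$ by an independent copy $Z'$. This preserves the law of $W$, and the new maximum is at least $W+d_i$, where $d_i=\zeta_{j^*}(Z')-\zeta_{j^*}(Z_i)$. Hence $\E[\Phi(W+d_i)-\Phi(W)]\le0$. Moreover, $|d_i|\le2\beta$ and
\[
\sum_i\E_{Z'}d_i=-(W+u_{j^*})\ge-(W+K),\qquad
\frac12\sum_i\E_{Z'}d_i^2=\frac12\Big(1+\sum_i\zeta_{j^*}^2(Z_i)\Big)=:N .
\]
Let $q(w)$ be the essential infimum of $\varphi'$ on $[w-2\beta,w+2\beta]$. Taylor's formula, summed over $i$, gives
\begin{equation}\label{eq:stein}
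\E\big[Nq(W)-\varphi(W)(W+K)\big]\le0 .
\end{equation}
From the definition of $\varphi$,
\begin{align*}
q(w)&\ge\kappa e^{-2\eta}e^{\kappa w},&\varphi(w)(w+K)&\le Ke^{\kappa w}&&\text{if }w\le0,\\
q(w)&\ge-e^{2\eta},&\varphi(w)(w+K)&\le e^{2\eta}(K+2\beta)&&\text{if }w>0.
\end{align*}
Put $D=\max_j\big(|\sum_i\zeta_j^2(Z_i)-1|-2\eta\big)_+$, so that $|N-1|\le\eta+D/2$. Substituting in \eqref{eq:stein},
\[
\big(\kappa e^{-2\eta}(1-\eta)-K\big)\,\E\big[e^{\kappa W}\1_{\{W\le0\}}\big]\le e^{2\eta}(K+2)\Pro[W>0]+\frac\kappa2\E D .
\]
The coefficient on the left is at least $\kappa(1-4\eta)$. Also $K+2\le\kappa\eta(1+2\eta)$, and $e^{2\eta}(1+2\eta)/(1-4\eta)\le1+10\eta$.

It remains to bound $\E D$. The variables $\zeta_j^2(Z_i)$ lie in $[0,\beta^2]$, and their sum over $i$ has mean $1$ and variance at most $\beta^2$. By Bernstein's inequality, for $v\ge2\eta$,
\[
\Pro\Big[\Big|\sum_i\zeta_j^2(Z_i)-1\Big|>v\Big]\le2e^{-\eta v/(2\beta^2)} .
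\]
Integration gives $\E D\le M(4\beta^2/\eta)e^{-\eta^2/\beta^2}\le Me^{-K^2}$, and the lemma follows.
\end{proof}

\begin{Proposition}\label{prop:small}
If $0<\eta\le1/100$ and $T<4$, then
\[
\WE(T)\le C(\eta)\Big(\frac{\log M}{n}+\eps^2\sqrt{\frac{\log M}{n}}\,Me^{-(1-18\eta)/(2\eps)}\Big).
\]
\end{Proposition}

\begin{proof}
For $\eps\ge\eta^2/2$ this follows from \eqref{eq:explicit}. Assume that $\eps<\eta^2/2$, and apply \eqref{eq:loo} with $g(v)=\eps v^2$:
\[
\E\,\cE\le\eps\,\E\ip\theta\Delta+(1-\eps)\E\ip{\theta'}{P_{n+1}\cL}.
\]
One extra observation changes $U$ by at most $1$. So \eqref{eq:gibbs} gives $(n+1)\ip{\theta'}{P_{n+1}\cL}\le4\log M+1-U$. Since $U\le n$, it follows that
\begin{equation}\label{eq:balance}
n\E\,\cE\le\eps\,\E\ip\theta\mu-(1-\eps)\E U+2+4\log M .
\end{equation}
We will show that the negative term almost cancels the first one. Set
\[
K^2=\frac{1-14\eta}{\eps}\ge\frac1{\eta^2},\qquad t_0=\frac{2K^2}{\eta^2},\qquad J=\{j:\mu_j\ge t_0\},\qquad\nu_j=\mu_j\1_{\{j\in J\}}.
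\]
Then $\eps\ip\theta\mu\le\eps\ip\theta\nu+2/\eta^2$.

Let $\gamma$ be an exponential variable with mean $\eta/K^2$, independent of the sample. Put $\gamma'=\min\{\gamma,\eta\}$ and $U'=\max_j(-S_j+\gamma'\nu_j)\ge U$. By \eqref{eq:gibbs},
\[
\gamma'\ip\theta\nu\le U'+\ip\theta S\le U'-U+4\log M .
\]
As $\E\gamma'=(\eta/K^2)(1-e^{-K^2})\ge\eta(1-\eta)/K^2$, we obtain
\begin{equation}\label{eq:levels}
\frac{\eta(1-\eta)}{K^2}\,\E\ip\theta\nu\le\int_0^\infty\Pro[U\le t<U']\,dt+4\log M .
\end{equation}

Fix $t\ge0$. Let $\sigma_j^2=\E G_j^2\le n$ and $J_t=\{j\in J:\mu_j+t\le K\sigma_j\}$. Note that $J_t$ is empty if $t>K\sqrt n$. On the event $\{U\le t<U'\}$, some $j\in J$ satisfies
\begin{equation}\label{eq:exceed}
G_j>(1-\gamma')\mu_j+t .
\end{equation}

Suppose first that this $j$ belongs to $J_t$. Then $-\gamma K<W_t\le0$, where
\[
W_t=\max_{k\in J_t}\frac{G_k-\mu_k-t}{\sigma_k}.
\]
The variable $\gamma K$ is exponential with mean $\eta/K=1/\kappa$, so this event has probability $\E[e^{\kappa W_t}\1_{\{W_t\le0\}}]$. Lemma~\ref{lem:anti} applies with $\zeta_k=(\Delta_k-\cL_k)/\sigma_k$ and $u_k=(\mu_k+t)/\sigma_k$, because $|\zeta_k|\le2K/t_0=\eta^2/K$ for $k\in J_t$. Since $W_t>0$ implies $U>t$, the probability is at most
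\[
\eta(1+10\eta)\Pro[U>t]+Me^{-K^2}.
\]

Now let $j\in J\setminus J_t$, and write $v=\mu_j+t\ge\max\{t_0,K\sigma_j\}$. Then \eqref{eq:exceed} implies $G_j>(1-\eta)v$. We have $\sigma_j^2+2v/3\le(1+\eta)v^2/K^2$, so Bernstein's inequality bounds the probability of this event by $e^{-(1-3\eta)K^2/2}$. For $t>K\sqrt n$ we use instead Hoeffding's bound $e^{-(1-\eta)^2t^2/(2n)}$.

Summing over $j$ and integrating in $t$,
\[
\int_0^\infty\Pro[U\le t<U']\,dt\le\eta(1+10\eta)\E U+3MK\sqrt n\,e^{-(1-3\eta)K^2/2}.
\]
Insert this in \eqref{eq:levels} and multiply by $\eps K^2/(\eta(1-\eta))\le1/\eta$. The coefficient of $\E U$ becomes
\[
\frac{(1-14\eta)(1+10\eta)}{1-\eta}\le1-\eta\le1-\eps .
\]
Thus \eqref{eq:balance} yields
\[
n\E\,\cE\le C(\eta)\big(\log M+M\sqrt n\,\eps^{-1/2}e^{-(1-17\eta)/(2\eps)}\big).
\]
To finish, note that $\eps^{-1/2}e^{-\eta/(2\eps)}\le C(\eta)\eps^2$.
\end{proof}

Proposition~\ref{prop:small}, \eqref{eq:explicit} and the bound $\cE\le1$ prove the upper estimate in Theorem~\ref{thA}, after renaming $\eta$.

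\subsection{The lower bound}

\begin{Proposition}\label{prop:lower}
For every $0<\eta\le1/100$ there is a constant $A=A(\eta)$ such that, if $\eps^4n\ge A\log M$, then
\[
\WE(T)\ge c(\eta)\,\eps^2\sqrt{\frac{\log M}{n}}\,\min\big\{1,Me^{-(1+8\eta)/(2\eps)}\big\}.
\]
\end{Proposition}

\begin{proof}
We use \eqref{eq:example} with $d=\eta\eps/3$. Let $u_0$ be the constant of Lemma~\ref{lem:bin}(3), enlarged so that $e^{-u_0^2/2}\le\eta$. Define $u_*>0$, $y$, $u$ and $k$ by
\[
u_*^2=\max\Big\{\frac{1+6\eta}{\eps},\ \log M,\ u_0^2\Big\},\qquad
y=\Big\lfloor\frac{n-u_*\sqrt n}{2}\Big\rfloor,\qquad
u=\frac{2s}{\sqrt n},\qquad
k=\Big\lceil\frac Th\log\frac1\eta\Big\rceil .
\]
We have $u_*\le u\le u_*+2/\sqrt n$, $u_*^2\le C(\eta)(\log M)/\eps$ and $k\le C(\eta)/\eps$. By the assumption on $n$,
\[
s+k+\sqrt n\le C(\eta)\,n\eps^{3/2}/\sqrt A .
\]
So, for $A$ large enough, $s\le dn$, $u^2\le u_*^2+1$, and all parts of Lemma~\ref{lem:bin} apply. Together with Hoeffding's inequality, they give
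\[
H(y-k)\ge(1-\eta)H(y),\qquad c\,e^{-(1+\eta)u_*^2/2}\le H(y)\le\eta .
\]
Choose $m=\min\{M-1,\lfloor\eta/H(y)\rfloor\}\ge1$. Considering each of the three possible values of $u_*$, we find
\begin{equation}\label{eq:mH}
\eta\ge mH(y)\ge\tfrac12\min\{MH(y),\eta\}\ge c(\eta)\min\big\{1,Me^{-(1+8\eta)/(2\eps)}\big\}.
\end{equation}

We first bound $V$. The functions $f_1,\dots,f_m$ are independent, with mean $a=1-d/2$ and variance $d^2/4$. Also $|f_0-a|\le|f_0^2-a^2|=|d^2/4-hs/n|\le3d^2$. Since $\theta_0(1-\theta_0)\le\sum_{j\ge1}\theta_j(1-\theta_j)$,
\begin{equation}\label{eq:Vexample}
V=\frac{d^2}4\sum_{j\ge1}\theta_j(1-\theta_j)+(f_0-a)^2\theta_0(1-\theta_0)\le\frac{d^2}4(1+d)\sum_{j\ge1}\theta_j(1-\theta_j).
\end{equation}
Fix $j\ge1$ and write $B_j=B'+\omega$, where $\omega$ is the last of its $n$ Bernoulli summands. Let $p$ and $q$ be the values of $\theta_j$ when $\omega=0$ and $\omega=1$, all other variables being fixed. By the symmetry of the summands,
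\[
\E[\theta_jG_j]=hn\,\E[\theta_j(1/2-\omega)]=\frac{hn}4\E[p-q]\ge0 .
\]
Moreover, $p(1-q)=e^{h/T}q(1-p)$, and hence
\[
p(1-p)+q(1-q)\le p(1-q)+q(1-p)=(p-q)\coth\frac h{2T}\le(p-q)\Big(1+\frac{2T}h\Big).
\]
The left-hand side has expectation $2\E[\theta_j(1-\theta_j)]$. Combining these facts with \eqref{eq:Vexample} and $T=4(1-\eps)$,
\[
n\E V\le(1+d)\Big(\frac{T}{(2-d)^2}+\frac{d}{2(2-d)}\Big)\E\ip\theta G\le\lambda\,\E\ip\theta G,
\]
where $\lambda=1-\eps+3d=1-(1-\eta)\eps\in[0,1]$. Recall that $G=\mu-S$ and $\ip\theta S\ge-U$. Then \eqref{eq:V} gives
\begin{equation}\label{eq:lowerbalance}
n\E\,\cE\ge(1-\lambda)\E\ip\theta\mu+\lambda\E\ip\theta S\ge(1-\eta)\eps\,hs\,\E[1-\theta_0]-\E U .
\end{equation}

If $\min_jB_j\le y-k$, then $\theta_0\le e^{-hk/T}\le\eta$. This event has probability at least
\[
mH(y-k)\big(1-mH(y-k)\big)\ge(1-\eta)^2mH(y).
\]
Hence $\E[1-\theta_0]\ge(1-\eta)^3mH(y)$. On the other hand, Lemma~\ref{lem:bin}(1) gives
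\[
\E U\le hm\,\E(y-B)_+\le hs\,mH(y)/u^2 .
\]
Since $u^2\ge(1+6\eta)/\eps$, it follows from \eqref{eq:lowerbalance} that
\[
n\E\,\cE\ge hs\,mH(y)\big((1-\eta)^4\eps-u^{-2}\big)\ge\eta\eps\,hs\,mH(y).
\]
The claim now follows from $h\ge\eta\eps/3$, $s\ge\frac12\sqrt{n\log M}$ and \eqref{eq:mH}.
\end{proof}

If $\eps^4n<A\log M$, then $\eps^2\sqrt{(\log M)/n}\le\sqrt A(\log M)/n$. Therefore Proposition~\ref{prop:lower} and Lemma~\ref{lem:easy} together prove the lower estimate in Theorem~\ref{thA}, after renaming $\eta$. \qed

\begin{proof}[Proof of Corollary \ref{cor:window}]
Let $N=nM^2$. If $4-T\le(4-\eta)/\log N$, then $Me^{-(1-\eta/4)/(2\eps)}\le n^{-1/2}$, and Theorem~\ref{thA} gives (1). The other case of (1) follows from \eqref{eq:explicit}.

Under the assumptions of (2), $Me^{-(1+\eta/8)/(2\eps)}\ge N^{\alpha}/\sqrt n$ for some $\alpha=\alpha(\eta)>0$. Hence
\[
\frac{n\WE(T)}{\log M}\ge c(\eta)\min\Big\{\frac n{\log M},\ \eps^2\sqrt{\frac n{\log M}},\ \frac{\eps^2N^\alpha}{\sqrt{\log M}}\Big\}.
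\]
The first two terms tend to infinity by assumption, and the third does because $\eps\ge1/\log N$.
\end{proof}

\section{Proof of Theorem \ref{thB}}\label{sec:B}

\subsection{The upper bound}

Let $V_n=\frac12\sum_{j,k}\theta_j\theta_kP_n(r_j-r_k)^2$ be the empirical version of $V$. The following lemma says that weights which are very concentrated cannot also overfit much, whatever the size of the dictionary.

\begin{Lemma}\label{lem:thin}
Let $T\ge1$, $0<p<1$ and $x>0$. With probability at least $1-e^{-x}/2$,
\[
\ip\theta G\le np+\frac4p\Big(x+\log2+\log\big(1+3e^{6np/T}\sqrt{V_n}\big)\Big).
\]
\end{Lemma}

\begin{proof}
Set $w_j=1+(\Delta_j-\cL_j)/4$, so that $1/2\le w_j\le3/2$ and $Pw_j=1$. Let $I\subset\{1,\dots,n\}$ contain each index independently with probability $p$, independently of the sample. Let $\theta^{-I}$ be the weights computed from the points outside $I$, and put
\[
W=\E_I\sum_j\theta_j^{-I}\prod_{i\in I}w_j(Z_i).
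\]
Conditioning on $I$ and on the points outside $I$ shows that $\E W=1$. So $W\le2e^x$ with probability at least $1-e^{-x}/2$.

We now bound $W$ from below for a fixed sample. We have $\theta_j^{-I}=\theta_j/D_j$, where
\[
D_j=\sum_k\theta_k\prod_{i\in I}e^{(\ell_k-\ell_j)(Z_i)/T}.
\]
Let $A_j=\E_I\prod_{i\in I}w_j(Z_i)=\prod_{i=1}^n\big(1+p(w_j(Z_i)-1)\big)$. Since $\log(1+v)\ge v-v^2$ for $|v|\le1/2$,
\[
\log A_j\ge pG_j/4-np^2/4 .
\]
Let $\E_j$ denote expectation when the law of $I$ is multiplied by the density $A_j^{-1}\prod_{i\in I}w_j(Z_i)$. Under this law the indices are still included independently, each with probability at most $3p$. We use $e^v-1\le2|v|$ for $|v|\le1$, and then $e^{av}\le1+e^av$ for $a\ge0$ and $0\le v\le1$. This gives
\[
\E_jD_j\le\sum_k\theta_k\exp\Big(\frac{6np}TP_n|\ell_k-\ell_j|\Big)\le1+e^{6np/T}\sum_k\theta_kP_n|\ell_k-\ell_j| .
\]
By the Cauchy--Schwarz inequality, $\sum_{j,k}\theta_j\theta_kP_n|\ell_k-\ell_j|\le2\sqrt{2V_n}\le3\sqrt{V_n}$. Finally, $W=\sum_j\theta_jA_j\E_j[1/D_j]$, and Jensen's inequality yields
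\[
\log W\ge\sum_j\theta_j\log A_j-\log\sum_j\theta_j\E_jD_j\ge\frac p4\ip\theta G-\frac{np^2}4-\log\big(1+3e^{6np/T}\sqrt{V_n}\big).
\]
Comparing this with $W\le2e^x$ proves the lemma.
\end{proof}

Let $x\ge1$ and write $b=T(\log M)/n$. Since $\cE\le1$, we may assume that $\rho\le1/2$. Then $\Lambda\sim\log(1/\rho)$. By the inequalities of Bernstein and Hoeffding and a union bound, with probability at least $1-e^{-x}/2$,
\[
G_j/n\le C\rho\|r_j-r_1\|+C\rho^2,\qquad P_n(r_j-r_k)^2\le\|r_j-r_k\|^2+C\rho\qquad\text{for all }j,k .
\]
We work on this event. By \eqref{eq:gibbs},
\begin{equation}\label{eq:B1}
\cE\le\ip\theta\Delta=\ip\theta{G+S}/n\le C\rho+b .
\end{equation}
Also $V\ge\theta_1\|r_1-\ip\theta r\|^2$, so that
\[
\sum_j\theta_j\|r_j-r_1\|^2=V+\|r_1-\ip\theta r\|^2\le2V/\theta_1 .
\]
Hence
\begin{equation}\label{eq:B2}
\cE\le b+C\rho^2+C\rho\sqrt{2V/\theta_1}-V\le b+C\rho^2/\theta_1 .
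\end{equation}
There are three cases, according to the deterministic quantity $b$.

\smallskip\noindent\emph{Case 1: $b\ge\rho$.} Then \eqref{eq:B1} gives $\cE\le Cb$.

\smallskip\noindent\emph{Case 2: $b\le\rho^{3/2}$.} Since $x\log M\ge c(x+\log M)=cn\rho^2$,
\[
\frac x{T\Lambda}=\frac{x\log M}{nb\Lambda}\ge\frac{c\rho^{1/2}}\Lambda\ge c\rho\ge c\sqrt{\frac xn}.
\]
So the indicator in $\Gamma_{a_1}$ equals one if $a_1$ is large enough, and the term that it multiplies is of order $\rho$. Again \eqref{eq:B1} suffices.

\smallskip\noindent\emph{Case 3: $\rho^{3/2}<b<\rho$.} Here $T=nb/\log M\ge\rho^{-1/2}\ge1$. We intersect with the event of Lemma~\ref{lem:thin} for
\[
p=\frac{T\log(1/\rho)}{12n}\le\frac{\rho\log(1/\rho)}{12\log2}<1 .
\]
The intersection has probability at least $1-e^{-x}$. If $\theta_1\ge\rho^{1/2}$, then \eqref{eq:B2} gives $\cE\le Cb$. So suppose that $\theta_1<\rho^{1/2}$ and $\cE>0$. Then $V\le\ip\theta\Delta\le C\rho$, and thus $V_n\le C\rho$. As $e^{6np/T}=\rho^{-1/2}$, Lemma~\ref{lem:thin} gives
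\[
\ip\theta G\le\frac T{12}\log\frac1\rho+\frac{Cnx}{T\Lambda}.
\]
By \eqref{eq:gibbs}, $\ip\theta S\le T\log M-\frac T2\log\frac1\rho$. Adding the two bounds,
\[
\cE\le b+\frac{Cx}{T\Lambda}-\frac{cT\Lambda}n .
\]
If $T\Lambda>a_1\sqrt{nx}$ and $a_1$ is large enough, the sum of the last two terms is negative. Otherwise, this bound and \eqref{eq:B1} give $\cE\le b+C\min\{\rho,x/(T\Lambda)\}$.

\smallskip
In all cases, $\cE\le C\Gamma_{a_1}$ with probability at least $1-e^{-x}$.

\subsection{The lower bound}

Let $a\in(0,1)$ be a small absolute constant and let $A\ge8/a$ be a large one, chosen in that order. The constant $a$ will be $a_0$. Put $t=\min\{\rho,x/(T\Lambda)\}$. By Lemma~\ref{lem:easy}, we only need to treat the case
\begin{equation}\label{eq:regime}
T\Lambda\le a\sqrt{nx},\qquad t\ge A\Big(\rho^2+\frac{T\log M}n\Big).
\end{equation}
In this case $n^{-1/2}\le\sqrt{x/n}\le t\le\rho\le1/A$ and $atn\ge8$.

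We use \eqref{eq:example} with $d=1$, and set
\[
y=\lfloor n/2-atn\rfloor,\qquad k=\lceil T\log(8n/s)\rceil .
\]
Then $atn\le s\le2atn$, and $8n/s\le\rho^{-2}$ by \eqref{eq:regime}. Hence $k\le2T\Lambda+1$, which implies
\[
k\le3atn,\qquad kt\le3x,\qquad k/\sqrt n\le3ax .
\]
It follows that
\[
s+k+\sqrt n\le\frac{6n}A,\qquad\frac{k(s+k+\sqrt n)}n\le18ax,\qquad\frac{s^2}n\le4a^2(x+\log M).
\]
For $a$ small and $A$ large, Lemma~\ref{lem:bin}(2) gives
\begin{equation}\label{eq:tails}
H(y-k)\ge e^{-x/4}H(y),\qquad H(y)\ge c_0(Me^x)^{-1/4}.
\end{equation}
If $x\ge\log M$, take $m=1$. Otherwise take $m=\min\{M-1,\lceil1/(4H(y))\rceil\}$. In both cases,
\begin{equation}\label{eq:mH2}
(m-1)H(y)\le1/4,\qquad mH(y)\ge ce^{-x/2}.
\end{equation}

For $1\le j\le m$, consider the event
\[
\Omega_j=\Big\{B_j\le y-k,\quad B_i>y\text{ for all }i\ne j,\quad\sum_{i\ne j}e^{-(B_i-y)/T}\le1\Big\},
\]
where $i$ ranges over $\{1,\dots,m\}$. These events are disjoint. We claim that $\Pro[\Omega_j]\ge H(y-k)/2$.

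This is clear when $m=1$, so let $x<\log M$. Then \eqref{eq:regime} gives $Tt\le nt^2/(A\log M)\le2/A$. For $y\le z<n$ and $A$ large,
\[
\frac{\pi(z+1)}{\pi(z)}\le1+\frac{2s}y\le1+16at\le e^{1/(2T)} .
\]
Therefore, by Lemma~\ref{lem:bin}(2),
\[
\E\big[e^{-(B-y)/T}\1_{\{B>y\}}\big]\le\pi(y)\sum_{i\ge1}e^{-i/(2T)}\le2T\pi(y)\le CTtH(y)\le H(y),
\]
again for $A$ large. By \eqref{eq:mH2}, the probability that $B_i\le y$ for some $i\ne j$ is at most $1/4$. By Markov's inequality, so is the probability that $\sum_{i\ne j}e^{-(B_i-y)/T}\1_{\{B_i>y\}}>1$. Both events are independent of $B_j$, and the claim follows.

On $\Omega_j$, the unnormalized weight $e^{-S_j/T}$ is at least $e^{k/T}\ge8n/s$. The other weights, including that of $f_0$, sum to at most $2$. Thus $1-\theta_j\le s/(4n)$. Since $V\le\sum_{i=0}^m\theta_i\|f_i-f_j\|^2\le1-\theta_j$, \eqref{eq:V} gives
\[
\cE\ge\theta_j\frac sn-(1-\theta_j)\ge\frac sn-2(1-\theta_j)\ge\frac s{2n}\ge\frac{at}2 .
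\]
By \eqref{eq:tails} and \eqref{eq:mH2}, the union of the $\Omega_j$ has probability at least $mH(y-k)/2\ge ce^{-3x/4}$. This exceeds $e^{-x}$ when $x\ge x_0$, for a suitable absolute constant $x_0$. Hence $\WQ(T,x)\ge at/2$, and Theorem~\ref{thB} is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor:dev}]
Here constants may depend on $x$. Part (1) is Theorem~\ref{thB} with $\rho\sim n^{-1/2}$ and $\Lambda\sim\log n$.

For the lower bound in (2), suppose first that $T\Lambda>a_0\sqrt{nx}$. Then $T(\log M)/n\gtrsim(\log M)/(\Lambda\sqrt n)$. In the opposite case, the arithmetic--geometric mean inequality gives
\[
\frac{T\log M}n+\min\Big\{\rho,\frac x{T\Lambda}\Big\}\ge\sqrt{\frac{\log M}{n\Lambda}}.
\]
For the upper bound, take $T=\sqrt{n/(\Lambda\log M)}$ or $T=2a_1\sqrt{nx}/\Lambda$. The term $\rho^2$ is absorbed in both cases, because $\rho\sqrt\Lambda\lesssim1$ and $\Lambda\lesssim\sqrt n$.
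\end{proof}

\end{document}
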